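\documentclass[12pt]{amsart}

\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\ra}{\rightarrow}

\newtheorem{theoremi}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Split polynomial equations from commuting involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorems of Izadi, Lange and Strehl that
certain correspondences arising from the $n$-gonal construction satisfy
explicit polynomial equations with distinct integer roots. On a general
fibre each of these correspondences is a sum of commuting involutions,
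and its equation is found by replacing the involutions with signs.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Let $(A,\Theta)$ be a principally polarized abelian variety of dimension
$g$. It is a classical problem to decide which multiples of the minimal
class $[\Theta]^{g-1}/(g-1)!$ are classes of curves. The minimal class
itself was treated by Matsusaka \cite{M} and its double by Welters
\cite{W}. Examples for higher multiples come from Prym-Tyurin varieties,
which are cut out of jacobians by endomorphisms satisfying a quadratic
equation.

Izadi, Lange and Strehl \cite{ILS} found correspondences whose equations
have arbitrarily large degree and still split over the integers. Their
curves come from the $n$-gonal construction, which goes back to Recillas
\cite{R}, Donagi \cite{D} and Beauville \cite{B}. One starts with a simply
ramified covering $\rho_n:X\ra Y$ of degree $n$ and an \'etale double
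cover $\tX\ra X$. The divisors on $\tX$ that lift a fibre of $\rho_n$ form
a curve $\tC$, and passing to the complementary lifting is an involution
$\sigma$ of $\tC$. As in \cite{ILS}, we assume that $\tC$ has two
components $\tC_1$ and $\tC_2$, distinguished by parity (see Section 1).

For odd $n$, put $C=\tC_1$ and let $D$ be the correspondence on $C$
relating two liftings of a fibre when they have exactly one point in
common. The first main theorem of \cite{ILS} reads as follows.

\begin{theoremi}\label{thm1}
Let $n=2k+1$ with $k\geq 1$. Then, as an endomorphism of $JC$,
\[
\prod_{i=0}^k \bigl(D+(-1)^{i+k+1}(2i+1)\bigr)=0 .
\]
\end{theoremi}

For even $n$, let $\tD_i$ be the correspondence on $\tC_i$ relating two
liftings of a fibre when they have exactly two points in common. Now
$\sigma$ preserves $\tC_i$ and defines the abelian subvarieties
$B_i^\sigma=\operatorname{im}(\sigma+1)$ and
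$P_i^\sigma=\operatorname{im}(\sigma-1)$ of $J\tC_i$. The second main
theorem of \cite{ILS} is

\begin{theoremi}\label{thm2}
Let $n\geq 4$ be even and $i\in\{1,2\}$. Then $\tD_i$ preserves
$B_i^\sigma$ and $P_i^\sigma$.

\noindent{\em (1)} If $n=4k$, then
\begin{itemize}
\item on $B_i^\sigma$: \quad
$\prod_{j=0}^{k}\bigl(\tD_i-8(k-j)^2+2k\bigr)=0$,
\item on $P_i^\sigma$: \quad
$\prod_{j=0}^{k-1}\bigl(\tD_i+8(k-j)^2-10k+8j+2\bigr)=0$.
\end{itemize}
{\em (2)} If $n=4k-2$, then
\begin{itemize}
\item on $B_i^\sigma$: \quad
$\prod_{j=0}^{k-1}\bigl(\tD_i-8(k-j)^2+10k-8j-3\bigr)=0$,
\item on $P_i^\sigma$: \quad
$\prod_{j=0}^{k-1}\bigl(\tD_i+8(k-j)^2-18k+16j+9\bigr)=0$.
\end{itemize}
\end{theoremi}

All five polynomials have simple roots. The proof in \cite{ILS}, which is
the only earlier one we know, has two stages. First the powers of the
correspondences are computed recursively, separately for odd and even
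$n$, until an equation appears \cite[Sections 2 and 3]{ILS}. Then its
roots are identified by means of the Hamming scheme, Krawtchouk
polynomials, and differential operators on spaces of binary forms with
various symmetries \cite[Sections 4 and 5]{ILS}.

The idea of the present proof is to keep the two components of $\tC$
together. A general fibre of $\tC\ra Y$ then carries $n$ commuting
involutions, each changing one point of a lifting, and both $\sigma$ and
the correspondences are polynomials in them. Diagonalizing the involutions
gives the existence of the equations, their roots, and the distribution of
the roots between $B_i^\sigma$ and $P_i^\sigma$ all at once. So the first
stage disappears, and the second is reduced to adding and multiplying $n$
signs.

The ingredients are not new. The diagonalization is the classical way to
find the spectrum of the $n$-cube (see e.g.\ \cite[Chapter 2]{S}). The
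link between the fibres and the cube is due to \cite{ILS}, and the common
eigenvectors, which our proof does not need to write down, are the
Hadamard transforms of \cite[Proposition 4.1]{ILS}. Deducing identities of
correspondences from linear algebra on a fibre is a standard method of
Kanev (see \cite[Section 1]{KL}). Our contribution is the observation that
these suffice. For a related family of correspondences, on fibre products
of \'etale covers, Izadi and Lange \cite{IL} obtain a split equation by
computing the action on subquotients of the jacobian.

The paper is arranged as follows. Section 1 defines the curves and the
correspondences. In Section 2 we diagonalize the correspondences on a
fibre, and in Section 3 we deduce Theorems \ref{thm1} and \ref{thm2}.
Section 4, which is not needed for the proofs, shows that the equations
are minimal on divisors.

\section{The $n$-gonal construction}

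\subsection{The set up}
Consider coverings of smooth complex projective curves
\[
\tX\stackrel{\kappa}{\longrightarrow}X
\stackrel{\rho_n}{\longrightarrow}Y,
\]
where $\rho_n$ has degree $n\geq 3$ and $\kappa$ is \'etale of degree $2$,
with involution $\iota:x\mapsto x'$. Let $U\subset Y$ be the complement of
the branch locus of $\rho_n$. Map $Y$ to the symmetric power $X^{(n)}$ by
$y\mapsto\rho_n^*y$, and let $\tC$ be the normalization of
$Y\times_{X^{(n)}}\tX^{(n)}$. (In the setting of \cite{ILS} the fibre
product is already smooth. By normalizing we avoid any condition on the
ramification.)

The covering $\tC\ra Y$ is \'etale of degree $2^n$ over $U$. If
$x_1,x_1',\ldots,x_n,x_n'$ are the points of $\tX$ above $y\in U$, then a
point of $\tC$ above $y$, called a \emph{lifting}, is a choice of one
point from each pair $\{x_a,x_a'\}$. The involution $\sigma$ of $\tC$
induced by $\iota$ reverses all $n$ choices.

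\begin{hypothesis}\label{hyp}
The curve $\tC$ has two components $\tC_1$ and $\tC_2$, and two liftings
above $y\in U$ lie on the same component if and only if they differ in an
even number of places.
\end{hypothesis}

This holds in the situation of \cite[Hypothesis 1.4]{ILS}. There, by the
construction of the two components, liftings $z,w$ of a fibre lie on the
same one exactly when the class of the divisor $z-w$ on $\tX$ belongs to
the Prym variety $(1-\iota)J\tX$. Since
\[
(x_a-x_a')+(x_b-x_b')=(1-\iota)(x_a-x_b'),
\]
changing two places preserves the component. So each of the two parity
classes in the fibre lies on one component, and these components are
different because both $\tC_1$ and $\tC_2$ meet the fibre.

\subsection{Definition of the correspondences}
Put $m=1$ if $n$ is odd and $m=2$ if $n$ is even. Let
$\tD\subset\tC\times\tC$ be the reduced curve which is the closure of the
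set of pairs of liftings above the same point of $U$ that agree in exactly
$m$ places. Over $U$ it is a union of components of the \'etale covering
$\tC\times_Y\tC$. Hence, for $z$ above $U$, the divisor $\tD(z)$ on $\tC$
is the sum of the liftings that agree with $z$ in exactly $m$ places, each
taken once.

As $n-m$ is even, $\tD$ is the union of two correspondences
$\tD_i\subset\tC_i\times\tC_i$. For even $n$ these are the correspondences
of Theorem \ref{thm2}. For odd $n$ the involution $\sigma$ exchanges the
components, so that $C=\tC_1\cong\tC/\sigma$, and $D=\tD_1$ is the
correspondence of Theorem \ref{thm1}.

A correspondence acts on divisors and thereby on the jacobian. The
following standard fact lets us disregard the branch points.

\begin{lemma}\label{lem}
Let $E$ be an integral linear combination of composites of correspondences
on $\tC_i$. If the divisor $E(z)$ is zero for every $z\in\tC_i$ above $U$,
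then $E=0$ on $J\tC_i$.
\end{lemma}

\begin{proof}
Only finitely many points of $\tC_i$ do not lie above $U$, and every
divisor is linearly equivalent to one whose support avoids a given finite
set.
\end{proof}

\section{The correspondences on a fibre}

Fix $y\in U$ and let $V_y$ be the $\bQ$-vector space whose basis is the
set of all $2^n$ liftings above $y$. It contains the group of divisors of
$\tC$ supported above $y$, and $\sigma$ and $\tD$ act on it. For
$0\leq\ell\leq n$ put
\begin{equation}\label{eqlambda}
\lambda_\ell=
\begin{cases}
(-1)^\ell\,(n-2\ell) & \text{if $n$ is odd},\\[2pt]
(-1)^\ell\,\frac12\bigl((n-2\ell)^2-n\bigr) & \text{if $n$ is even}.
\end{cases}
\end{equation}
In both cases $\lambda_{n-\ell}=\lambda_\ell$.

\begin{proposition}\label{prop}
The space $V_y$ has a basis each of whose elements $v$ satisfies
\[
\sigma v=(-1)^\ell v \quad\text{and}\quad \tD v=\lambda_\ell\, v
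\]
for some $\ell\in\{0,\ldots,n\}$.
\end{proposition}

\begin{proof}
Let $s_a$ be the involution of $V_y$ which exchanges $x_a$ and $x_a'$ in
every lifting. The $s_a$ commute and $\sigma=s_1\cdots s_n$. The lifting
that agrees with $z$ only in place $a$ is $\sigma s_az$, and the one that
agrees with $z$ only in places $a$ and $b$ is $\sigma s_as_bz$. Thus,
writing $T=s_1+\cdots+s_n$,
\[
\tD=\sigma T \quad (n\text{ odd}),\qquad
\tD=\sigma\sum_{a<b}s_as_b=\tfrac12\,\sigma\,(T^2-n)\quad (n\text{ even}).
\]
Commuting involutions of a $\bQ$-vector space are simultaneously
diagonalizable, with eigenvalues $\pm1$. If exactly $\ell$ of the $s_a$
act by $-1$ on a common eigenvector, then $\sigma$ acts on it by
$(-1)^\ell$ and $T$ by $n-2\ell$.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Proof of Theorem \ref{thm1}}
Let $n=2k+1$ and $F(t)=\prod_{\ell=0}^k(t-\lambda_\ell)$. Since
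$\lambda_{n-\ell}=\lambda_\ell$, the operator $F(\tD)$ kills the basis of
Proposition \ref{prop}. Hence it vanishes on $V_y$ for every $y\in U$, and
$F(D)=0$ on $JC$ by Lemma \ref{lem}. The roots of $F$ are the distinct
integers
\[
\lambda_{k-i}=(-1)^{i+k}(2i+1),\qquad 0\leq i\leq k,
\]
so $F$ is the polynomial in the theorem. \qed

\subsection{Proof of Theorem \ref{thm2}}
Let $n$ be even and put
\[
F_+(t)=\prod_{\substack{0\leq\ell\leq n/2\\ \ell\text{ even}}}
(t-\lambda_\ell),\qquad
F_-(t)=\prod_{\substack{0\leq\ell\leq n/2\\ \ell\text{ odd}}}
(t-\lambda_\ell).
\]
Replacing $\ell$ by $n-\ell$ now changes neither $(-1)^\ell$ nor
$\lambda_\ell$, so we may take $\ell\leq n/2$ in Proposition \ref{prop}. A
basis vector with $\ell$ even is killed by $F_+(\tD)$ and by $\sigma-1$.
One with $\ell$ odd is killed by $F_-(\tD)$ and by $\sigma+1$. Therefore
\[
\tD\sigma=\sigma\tD,\qquad F_+(\tD)(\sigma+1)=0,\qquad
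F_-(\tD)(\sigma-1)=0
\]
on every $V_y$, and by Lemma \ref{lem} the same identities hold for
$\tD_i$ on $J\tC_i$. The first shows that $\tD_i$ preserves $B_i^\sigma$
and $P_i^\sigma$. The other two say that $F_+(\tD_i)=0$ on $B_i^\sigma$
and $F_-(\tD_i)=0$ on $P_i^\sigma$.

The roots of $F_+$ are the $\lambda_{2j}$ and those of $F_-$ are the
$\lambda_{2j+1}$. By \eqref{eqlambda} their values are
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
n & \text{root} & \text{range}\\ \hline
4k & \lambda_{2j}=8(k-j)^2-2k & 0\leq j\leq k\\
4k & \lambda_{2j+1}=-8(k-j)^2+10k-8j-2 & 0\leq j\leq k-1\\
4k-2 & \lambda_{2j}=8(k-j)^2-10k+8j+3 & 0\leq j\leq k-1\\
4k-2 & \lambda_{2j+1}=-8(k-j)^2+18k-16j-9 & 0\leq j\leq k-1
\end{array}
\]
so $F_+$ and $F_-$ are the polynomials in the theorem. Each has simple
roots, because $(n-2\ell)^2$ is strictly decreasing for
$0\leq\ell\leq n/2$. \qed

\begin{remark}
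Hypothesis \ref{hyp} served only to restrict the correspondences to
$\tC_i$. Without it, the same proof gives the same equations for $\tD$ on
$J\tC$. This covers the case of irreducible $\tC$, which is mentioned but
not treated in \cite{ILS}.
\end{remark}

\section{A remark on the minimality of the equations}

Every value of $\ell$ occurs in the proof of Proposition \ref{prop}.
Indeed, for a lifting $z$ and signs $\epsilon_1,\ldots,\epsilon_n$, the
vector $\prod_a(1+\epsilon_as_a)z$ is a signed sum of the $2^n$ distinct
liftings, hence nonzero, and $s_a$ acts on it by $\epsilon_a$. Write
$V_y=V_{y,1}\oplus V_{y,2}$ according to the components of $\tC$. The
involution $s_1$ exchanges the two summands and commutes with $\sigma$ and
$\tD$. It follows that, for odd $n$, the minimal polynomial of $D$ on
$V_{y,1}$ is $F$. Likewise, for even $n$, the minimal polynomial of
$\tD_i$ on $(\sigma\pm1)V_{y,i}$ is $F_\pm$.

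So a monic equation of the same degree which holds on these spaces of
divisors must be the one found above. In particular, this identifies the
equations of these degrees that are obtained by iterating the
correspondences as in \cite[Sections 2 and 3]{ILS}. On the jacobian a
factor may be superfluous. For instance, if $n=3$ and $Y=\bP^1$, then
$z+D(z)$ is a fibre of $C\ra\bP^1$, and so $D+1=0$ on $JC$.

\end{document}
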